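# At Null Infinity, Self-Dual Gravity Has Action-Angle Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an explicit class of real, globally smooth solutions of Plebański's second heavenly equation, the incoming radiation field brings all the Hamiltonian structures of the Magri hierarchy to Darboux form at once. The resulting actions are a complete system of integrals in involution. The Magri integrals generated by translations are moments of these actions, and are not complete.

## 1 Introduction

The aim of this paper is to pass from the bi-Hamiltonian structure of Plebański's second heavenly equation [1] to its complete integrability in the sense of Liouville.

Magri's theorem [2] turns two compatible brackets into a chain of commuting integrals. Neyzi, Nutku and Sheftel found such brackets for the heavenly equation [3], and complete integrability was inferred from them in [3, 4], and in [5] for the complex Monge–Ampère equation. Liouville's notion asks for more: there must be enough integrals. For the Korteweg–de Vries equation this was settled by the action-angle variables of Zakharov and Faddeev [6]. In four dimensions the data depend on three variables, and we shall see that the Magri chains of the translations account for only one.

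Much of the machinery is known. Dunajski and Mason [7] showed that the recursion operator multiplies twistor functions by the spectral parameter and is compatible with the symplectic form. Manakov and Santini gave a formal inverse scattering transform [8] and formal long-time asymptotics [9]. LeBrun and Mason [10] built global self-dual metrics from holomorphic discs. The closest work is that of Mason [11], from which we take the generating function, the action of a disc, and the description of radiation data as a nonlinear Radon transform. Radiative canonical variables go back to Ashtekar and Streubel [12], and the division of null infinity into two halves appears for Yang–Mills fields in [13].

To our knowledge, none of these works gives action-angle variables or a complete set of integrals for the heavenly equation. The main difficulty is to prove that the radiation data on half of null infinity are neither too few nor too many. For the second point we adapt the Gaussian approximation of Baouendi and Treves [14].

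## 2 Self-dual gravity

We study real solutions of

$$u_{tt}u_{xx}-u_{tx}^2+u_{xz}+u_{ty}=0. \tag{1}$$

The symbol of the linearized equation vanishes on the span of $dy$ and $dz$, so the metric has signature $(2,2)$. On solutions $\varphi,\psi$ of the linearized equation, the symplectic form of [3, 4] is

$$\omega(\varphi,\psi)=\int_{t=t_0}\Big[u_{tx}(\varphi\psi_x-\psi\varphi_x)-u_{xx}(\varphi\psi_t-\psi\varphi_t)-\tfrac12(\varphi\psi_y-\psi\varphi_y)\Big]dx\,dy\,dz. \tag{2}$$

The recursion operator $\tilde\varphi=\mathcal R\varphi$ is defined by

$$\tilde\varphi_t=\varphi_z+u_{tt}\varphi_x-u_{tx}\varphi_t,\qquad \tilde\varphi_x=-\varphi_y+u_{tx}\varphi_x-u_{xx}\varphi_t. \tag{3}$$

The first Hamiltonian operator $J_0$ is the inverse of $\omega$, and the others are $J_m=\mathcal R^mJ_0$. These operators contain $1/u_{xx}$, which is singular for decaying fields. We therefore use their inverses

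$$\omega_m(\varphi,\psi)=\omega(\varphi,\mathcal R^{-m}\psi),\qquad m\in\mathbb Z,$$

and write Hamilton's equations for a vector field $V$ as $\omega_m(\cdot,V)=dH$. The pair of [4] is $\omega_0,\omega_1$.

## 3 Phase space

Put $X=(t,x)$, $Z=(z,-y)$ and $(v_1,v_2)^\perp=(-v_2,v_1)$. Let $e=e_\theta=(\cos\theta,\sin\theta)$ and $n=e^\perp$.

Fix a finite union $\Lambda$ of nondegenerate compact intervals in $\mathbb R\setminus\{0\}$. Let $\mathcal T$ be the space of real functions $h(w,\lambda)\in C_c^\infty(\mathbb R^2\times\mathbb R)$ supported in $\mathbb R^2\times\Lambda$. With $\nabla h$ denoting the gradient in $w$, the phase space is

$$\mathcal M=\{h\in\mathcal T:\ \gamma:=\sup\|\nabla^2h\|<1\}.$$

It is convex, with tangent space $\mathcal T$. Derivatives in $h$ are taken along finite-dimensional affine subspaces. The scaling $h\mapsto b^2h(w/b,\lambda)$ preserves $\mathcal M$, so the amplitude of $h$ is unrestricted. No bound is placed on its higher derivatives.

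Section 4 attaches a solution $u$ to each $h$. Its radiation field is

$$a(\lambda,\theta,p)=\lim_{r\to\infty}r\,u\big|_{X=pn-\lambda re,\ Z=re}. \tag{4}$$

The directions along which $t\to-\infty$ form the set $\Gamma=\{(\lambda,\theta):\lambda\in\Lambda,\ \lambda\cos\theta>0\}$. For $(\lambda,\theta)\in\Gamma$ and $\kappa>0$ define

$$A=\sqrt{\kappa/\pi}\int a\,e^{i\kappa p}\,dp,\qquad I=\tfrac12|A|^2,\qquad \vartheta=\arg A,\qquad k=-\kappa n. \tag{5}$$

We regard $\mathfrak h=L^2(\Gamma\times\mathbb R_+;\mathbb C)$, with measure $d\lambda\,d\theta\,d\kappa$, as a real Hilbert space. Integrals involving $A$, $I$ or $\vartheta$ use this measure.

**Theorem.**

1. Each $h\in\mathcal M$ gives a smooth solution $u$ of (1) on $\mathbb R^4$. The data $(u,u_t)$ on any slice $t=t_0$ determine $h$. On tangent vectors to $\mathcal M$, the integral (2) converges and is independent of $t_0$, and $\mathcal R$ is invertible.

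2. The map $A:\mathcal M\to\mathfrak h$ is injective. At every point its differential is injective and has dense range.

3. In the variables $A$, the operator $\mathcal R$ is multiplication by $\lambda$. Every $\omega_m$ is nondegenerate, and
$$\omega_m=\int\lambda^{-m}\,dI\wedge d\vartheta,$$
meaning that $\omega_m(B,B')=\operatorname{Im}\int\lambda^{-m}\bar BB'$ for variations $B,B'$ of $A$.

4. For $m\in\mathbb Z$ and $c\in\mathbb R^2$, the field $\mathcal R^m(c\cdot\nabla_Xu)$ has a global flow on $\mathcal M$, given by $\dot I=0$, $\dot\vartheta=\lambda^m c\cdot k$. Its Hamiltonian with respect to $\omega_l$ is $H_{m-l,c}$, where
$$H_{m,c}=\int\lambda^m(c\cdot k)\,I.$$

5. The integrals $I_\chi=\int\chi I$, with $\chi$ real and bounded, are in involution for every $\omega_m$. Suppose that $h(\cdot,\lambda)\not\equiv0$ for almost every $\lambda\in\Lambda$, as holds on a dense subset of $\mathcal M$. Then the closed span of their Hamiltonian vectors is a Lagrangian subspace of the completed tangent space $\mathfrak h$. The closed span of the Hamiltonian vectors of the $H_{m,c}$ has infinite codimension in that subspace.

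The proof occupies Sections 4–10.

## 4 Holomorphic discs

The construction in this section is that of [9, 11]. We include a proof because we need it on all of $\mathcal M$ and up to null infinity.

Let $\mathsf H$ be the Hilbert transform, normalized so that $\xi+i\mathsf H\xi$ lies in the Hardy space of the upper half-plane. On $L^2(\mathbb R;\mathbb R^2)$ the operator $S\xi=(\mathsf H\xi)^\perp$ is symmetric and $S^2=1$. For parameters $\Theta=(X,Z,\mu,\varepsilon)$ with $(Z,\varepsilon)\ne0$, consider

$$\xi=S\,\nabla h(U,\mu+\varepsilon s),\qquad U(s)=X+sZ+\xi(s). \tag{6}$$

**Lemma 1.** Equation (6) has a unique solution in $L^2$. It is smooth in $(s,\Theta,h)$ and bounded uniformly in $(s,\Theta)$. It vanishes when the line $(X+sZ,\mu+\varepsilon s)$ misses the support of $h$.

*Proof.* The right side of (6) is a contraction of $L^2$ with constant $\gamma$. This gives existence, uniqueness and the last assertion.

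The set of $s$ for which $(U,\mu+\varepsilon s)$ lies in a given bounded set has finite measure. Hence
$$\|\xi(\cdot+\delta)-\xi\|_2\le\gamma\|\xi(\cdot+\delta)-\xi\|_2+C|\delta|,$$
and $\xi$ belongs to the Sobolev space $H^1$.

On $H^1$ the equation is smooth in $(\xi,\Theta,h)$, since locally $\nabla h(U,\mu+\varepsilon s)$ is supported in a fixed interval. Its linearization is $1-SQ$, where $Q=\nabla^2h(U,\mu+\varepsilon s)\in H^1$ and $\|Q\|_\infty\le\gamma$. If $g=\eta-\sigma SQ\eta$ with $\eta\in H^1$ and $0\le\sigma\le1$, then
$$(1-\gamma)\|\eta\|_2\le\|g\|_2,\qquad (1-\gamma)\|\eta'\|_2\le\|g'\|_2+\|Q'\|_2\|\eta\|_\infty.$$
Since $\|\eta\|_\infty^2\le\|\eta\|_2\|\eta'\|_2$, we get $\|\eta\|_{H^1}\le C\|g\|_{H^1}$. By the method of continuity, $1-SQ$ is invertible on $H^1$. The implicit function theorem now shows that $\xi\in H^1$ is smooth in $(\Theta,h)$.

Increasing affine changes of $s$ commute with $\mathsf H$. In particular $\xi(s;\Theta)=\xi(0;X+sZ,Z,\mu+\varepsilon s,\varepsilon)$, which gives joint smoothness. Up to such changes, the lines meeting the support of $h$ form a compact family. This gives the uniform bound. ∎

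The function $v=-\nabla h(U,\mu+\varepsilon s)^\perp$ is smooth and compactly supported in $s$. Set
$$W=X+sZ+\zeta,\qquad \zeta(s)=\frac1\pi\int\frac{v(\sigma)\,d\sigma}{\sigma-s},\qquad \operatorname{Im}s>0.$$
By (6), $\zeta$ has boundary value $\xi+iv$. Thus $W=U-i\nabla h^\perp$ on the real axis. With the last argument of $h$ held fixed, this gives

$$dW_1\wedge dW_2=(1-\det\nabla^2h)\,dU_1\wedge dU_2, \tag{7}$$

and the factor on the right is positive. Near $s=\infty$ there is a convergent expansion

$$W=X+sZ+\frac1{\pi s}\Big(\int\nabla h\,d\sigma\Big)^{\!\perp}+O(s^{-2}). \tag{8}$$

The action of the disc is
$$\Phi(\Theta)=\frac1\pi\Big(\int h(U,\mu+\varepsilon s)\,ds-\tfrac12\langle\xi,S\xi\rangle\Big).$$
Equation (6) says that it is stationary in $\xi$. Therefore

$$\nabla_X\Phi=\frac1\pi\int\nabla h\,ds,\qquad \delta\Phi=\frac1\pi\int\delta h(U,\mu+\varepsilon s)\,ds. \tag{9}$$

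Now take $\mu=0$, $\varepsilon=1$, write $s=\lambda$, and define $u=\Phi(X,Z,0,1)$. The spacetime 2-form $\Sigma(\lambda)=dW_1\wedge dW_2$ is holomorphic in $\lambda$ and, by (7), real on the real axis. By reflection and (8) it is the polynomial

$$\Sigma=\lambda^2dZ_1\wedge dZ_2+\lambda(dZ_1\wedge dx+dt\wedge dZ_2)+dt\wedge dx+dZ_1\wedge du_t+dZ_2\wedge du_x. \tag{10}$$

The constant term of $\Sigma\wedge\Sigma=0$ is equation (1).

## 5 Recursion operator

By (9), a tangent vector $f\in\mathcal T$ gives the linearized solution
$$\varphi_f=\frac1\pi\int f(U(\lambda),\lambda)\,d\lambda.$$
By Lemma 1, it vanishes unless $X+\lambda Z$ lies in a fixed ball for some $\lambda\in\Lambda$.

Using (1), we can factor (10) as
$$\Sigma=\big(dt+(\lambda+u_{tx})dZ_1+u_{xx}dZ_2\big)\wedge\big(dx-u_{tt}dZ_1+(\lambda-u_{tx})dZ_2\big).$$
Both factors annihilate the vector fields
$$\partial_z-\lambda\partial_t+u_{tt}\partial_x-u_{tx}\partial_t,\qquad -\partial_y-\lambda\partial_x+u_{tx}\partial_x-u_{xx}\partial_t.$$
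By (7), these fields annihilate $U$, and hence $f(U,\lambda)$. Integration in $\lambda$ gives (3), with

$$\mathcal R\varphi_f=\varphi_{\lambda f}, \tag{11}$$

as expected from [7]. The function $\varphi_{\lambda f}$ has compact support in $x$, so it is the solution of (3) selected by the operator $D_x^{-1}$ of [4]. Since $0\notin\Lambda$, multiplication by $\lambda$ is invertible on $\mathcal T$.

## 6 Symplectic structure at null infinity

For $Z\ne0$ introduce coordinates $(\varepsilon,\theta,p,\mu)$ by
$$Z=re,\qquad X=pn-\mu re,\qquad \varepsilon=1/r.$$
The substitution $\lambda=\mu+\varepsilon s$ gives $X+\lambda Z=pn+se$, and so
$$u=\varepsilon\,\Phi(pn,e,\mu,\varepsilon).$$
By Lemma 1, $u/\varepsilon$ and $\varphi_f/\varepsilon$ are smooth up to $\varepsilon=0$. They are supported where $|p|\le C$ and $\operatorname{dist}(\mu,\Lambda)\le C\varepsilon$. In particular the limit (4) exists, and $a=\Phi(pn,e,\lambda,0)$.

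Let $\alpha,\beta$ be the variations of $a$ belonging to tangent vectors $\varphi,\psi$. We claim that

$$\omega(\varphi,\psi)=\int_\Gamma\int\alpha\,\beta_p\,dp\,d\theta\,d\lambda. \tag{12}$$

The linearized equation has the form $\partial_i(g^{ij}\partial_j\varphi)=0$. Hence the current $j^i=g^{il}(\varphi\,\partial_l\psi-\psi\,\partial_l\varphi)$ is conserved, and (2) equals $-\int j^t\,dx\,dy\,dz$. The chain rule gives

$$\begin{aligned}
n\cdot\nabla_X&=\partial_p,& e\cdot\nabla_X&=-\varepsilon\partial_\mu,\\
e\cdot\nabla_Z&=-\varepsilon^2\partial_\varepsilon-\varepsilon\mu\partial_\mu,& n\cdot\nabla_Z&=\varepsilon\partial_\theta+\mu\partial_p-\varepsilon^2p\,\partial_\mu.
\end{aligned} \tag{13}$$

The constant part of the symmetric tensor $g^{ij}$ is
$$(n\cdot\nabla_X)(e\cdot\nabla_Z)-(e\cdot\nabla_X)(n\cdot\nabla_Z)=\varepsilon^2(-\partial_p\partial_\varepsilon+\partial_\mu\partial_\theta-\varepsilon p\,\partial_\mu^2).$$
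The remaining part is the cofactor matrix of $\nabla_X^2u$. By (13), it is $\varepsilon^3$ times a smooth tensor.

The volume element is $\varepsilon^{-4}d\varepsilon\,d\theta\,dp\,d\mu$, and $\varphi\,d\psi-\psi\,d\varphi$ is $\varepsilon^2$ times a smooth form. So the closed 3-form of the current extends smoothly to $\varepsilon=0$, where its outward flux density is $\frac12(\alpha\beta_p-\beta\alpha_p)$.

The region $t\le t_0$ is given by $\mu\cos\theta+\varepsilon(p\sin\theta+t_0)\ge0$. On the support of the current, $\mu\ne0$ near $\varepsilon=0$, so the boundary of this region meets $\varepsilon=0$ transversally. The support is compact once $\varepsilon=0$ is attached. Therefore (2) converges absolutely, and Stokes' theorem gives (12).

By (9) and (11), $\mathcal R$ multiplies $\alpha$ by $\lambda$. Plancherel's theorem turns (12) into the formula in part 3 of the theorem.

## 7 Radiation field

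In this section and the next we fix $\lambda$ and suppress it. Write $U^\theta(s,p)$ and $W^\theta(s,p)$ for the solution with parameters $(pn,e,\lambda,0)$. Put
$$\nu=(1-\det\nabla^2h)\,dw_1\wedge dw_2,\qquad T_\theta f(p)=\int f(U^\theta(s,p))\,ds.$$
The variation of $a$ along $f$ is $T_\theta f/\pi$. The correction $\xi$ vanishes for large $|p|$, and it is $O((1+|s|)^{-1})$ together with all its derivatives.

The value of $\Phi$ is unchanged when $X$ is shifted along $e$. So (9) and (8) give

$$\int\nabla h(U^\theta)\,ds=\pi a_p\,n,\qquad W^\theta=se+pn-\frac{a_p}{s}\,e+O(s^{-2}). \tag{14}$$

**Lemma 2.** The map $U^\theta$ is a diffeomorphism of $\mathbb R^2$ and pulls $\nu$ back to $ds\wedge dp$. Moreover $LU=0$, where
$$L=\partial_\theta-s\,\partial_p+(p-a_{pp})\,\partial_s.$$

*Proof.* The Jacobian $\partial(W_1,W_2)/\partial(s,p)$ is holomorphic in $s$, real on the real axis by (7), and tends to $1$ at infinity. It therefore equals $1$. By (7), $U^\theta$ is then a local diffeomorphism with the stated pullback. It is proper, so it is a diffeomorphism.

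By (14), $LW=O(1/s)$, so $LW$ lies in the Hardy space. Its boundary value is $\eta-i(Q\eta)^\perp$, where $\eta=LU$ and $Q=\nabla^2h(U)$. Hence $\eta=SQ\eta$, which forces $\eta=0$. ∎

The next lemma is a curved version of the classical moment conditions for the Radon transform.

**Lemma 3.** The Taylor series of $a$ in $\theta$ at a single angle, known for all $p$, determines $h$. If $f\in C_c^\infty(\mathbb R^2)$ and $T_\theta f=0$ on an interval of angles, then $f=0$.

*Proof.* For any $f\in C_c^\infty$ put $M_j=\int s^jf(U^\theta)\,ds$. These moments have compact support in $p$. By Lemma 2,
$$\partial_pM_{j+1}=\partial_\theta M_j-j(p-a_{pp})M_{j-1}.$$
If $M_0$ vanishes on an interval of angles, then so do all the $M_j$. A compactly supported function is determined by its moments, so $f=0$.

Next apply the recursion to $f=\nabla h$, for which $M_0=\pi a_pn$. By induction, the Taylor series of $a$ determines that of every $M_j$. It therefore determines $v$, and hence $W^\theta$, at the given angle. The boundary values of $W^\theta$ sweep out the graph of $-\nabla h^\perp$, and this determines $h$. ∎

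Since $a$ is real, $A$ determines $a$ on $\Gamma$. Thus $A$ and $dA$ are injective.

Suppose now that $h\not\equiv0$ at the given $\lambda$. The angles at which $a(\theta,\cdot)\equiv0$ cannot accumulate, because at an accumulation point $a$ would have the same Taylor series as for $h=0$. At every other angle the Fourier transform of $a$ is a nonzero entire function. Consequently

$$h(\cdot,\lambda)\not\equiv0\quad\Longrightarrow\quad A(\lambda,\theta,\kappa)\ne0\ \text{ for almost all }(\theta,\kappa). \tag{15}$$

## 8 Hardy spaces and density

Regard $W(w)=w-i\nabla h(w)^\perp$ as a function on the plane, so that $\nu=dW_1\wedge dW_2$. Let $\mathcal O_\theta$ consist of those $F\in L^2(\mathbb R^2;\mathbb C)$ for which $F(U^\theta(\cdot,p))$ lies in the Hardy space of the upper half-plane for almost every $p$.

All derivatives of $U^\theta$ and of its inverse are bounded. Hence the Cauchy projection $\Pi_\theta$ onto $\mathcal O_\theta$ is bounded on every Sobolev space $H^N$. For real $f$ we have $f=2\operatorname{Re}\Pi_\theta f$.

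In this section $k$ ranges over $\mathbb R^2$. Put
$$E_b(w)=\int b(k)\,e^{ik\cdot W(w)}\,dk.$$
We have $W=w$ outside a disc, and $\operatorname{Im}W$ is bounded. Applying Plancherel's theorem outside the disc and the Cauchy–Schwarz inequality inside it, we find a constant $C_1$ such that

$$\|E_b\|_{H^N}\le C_N\|e^{C_1|k|}b\|_2. \tag{16}$$

**Lemma 4.** Let $\Omega$ be an open subset of full measure in the half-plane $k\cdot e_\theta>0$.

1. If $b\in C_c^\infty(\Omega)$, then $E_b$ is a Schwartz function and $T_\theta E_b=0$.
2. The real parts of these $E_b$ are dense in the real space $H^N$.
3. $\mathcal O_\theta\cap\mathcal O_{\theta+\pi}=0$.

*Proof.* Let $b$ be smooth with compact support in $k\cdot e_\theta>0$. Outside a disc, $E_b$ is the Fourier transform of $b$, so it is a Schwartz function. For fixed $p$, the function $W^\theta-se$ is bounded in the upper half-plane. Integration by parts in $k$ then shows that
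$$s\mapsto\int b(k)\,e^{ik\cdot W^\theta(s,p)}\,dk$$
is holomorphic and rapidly decreasing there. Cauchy's theorem proves assertion 1. It also gives $\int FE_b\,\nu=0$ for all $F\in\mathcal O_\theta$.

For $F\in L^2$ define $\widetilde F(k)=\int Fe^{-ik\cdot W}\nu$. This is the ordinary Fourier transform of $F$ plus a continuous function of at most exponential growth. The preceding identity says that

$$F\in\mathcal O_\theta\quad\Longrightarrow\quad\widetilde F=0\ \text{ almost everywhere on }k\cdot e_\theta<0. \tag{17}$$

Following [14], put $G_\tau F=(2\pi)^{-2}E_b$ with $b=e^{-\tau|k|^2}\widetilde F$. Then
$$G_\tau F(w)=\frac1{4\pi\tau}\int\exp\Big(-\frac{(W(w)-W(w'))^2}{4\tau}\Big)F(w')\,\nu(w'),$$
where the square is the complex bilinear one. The bound on the Hessian gives
$$\operatorname{Re}\,(W(w)-W(w'))^2\ge(1-\gamma^2)|w-w'|^2.$$
So the operators $G_\tau$ are uniformly bounded on $L^2$.

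For $F\in C_c^\infty$ substitute $w'=w+\sqrt\tau\,\eta$ and let $\tau\to0$. With $M$ the Jacobian matrix of $W$ at $w$, the limit is
$$\frac{F(w)}{4\pi}\int e^{-(M\eta)^2/4}\det M\,d\eta=F(w).$$
The branch in this Gaussian integral is fixed by deforming $h$ linearly to zero. It follows that $G_\tau F\to F$ in $L^2$ for every $F\in L^2$.

The complex vector fields dual to $dW_1,dW_2$ commute with $G_\tau$, by Stokes' theorem. They form a smooth frame which is constant outside a disc. Hence $G_\tau F\to F$ in $H^N$ whenever $F\in H^N$.

If $F$ lies in both $\mathcal O_\theta$ and $\mathcal O_{\theta+\pi}$, then $\widetilde F=0$ by (17). So $F=\lim G_\tau F=0$, which is assertion 3.

For assertion 2, take a real $f\in H^N$ and put $F=2\Pi_\theta f$. By (17), $G_\tau F=E_b$ with $b$ supported in $k\cdot e_\theta\ge0$ and $e^{C_1|k|}b\in L^2$. Approximate $b$ by elements of $C_c^\infty(\Omega)$ and use (16). ∎

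Write $\widehat g(\kappa)=\int g\,e^{i\kappa p}dp$. We need the estimate

$$\int_0^{2\pi}\!\!\int_0^\infty\kappa\,\big|\widehat{T_\theta f}(\kappa)\big|^2d\kappa\,d\theta\le C\|f\|_{H^4}^2 \tag{18}$$

for Schwartz functions $f$. For the ordinary Radon transform $T_\theta^0$, it follows from the Fourier slice formula. The difference $D=T_\theta f-T_\theta^0f$ vanishes for $|p|$ beyond a fixed bound, and the decay of $\xi$ and $\xi_p$ gives
$$|D|+|D_p|\le C\int\frac{\rho(s)}{1+|s|}\,ds.$$
Here $\rho(s)$ is the supremum of $|\nabla f|+|\nabla^2f|$ on a disc of fixed radius about $se$. By the Sobolev inequality, $\int\rho^2ds\le C\|f\|_{H^4}^2$. Thus $\|D\|_{H^1}\le C\|f\|_{H^4}$, which proves (18). The constant is uniform for $\lambda\in\Lambda$.

**Lemma 5.** The range of $dA$ is dense in $\mathfrak h$.

*Proof.* Let $B\in\mathfrak h$ be orthogonal to the range. Test it against products $f(w)g(\lambda)$, with $f$ in a countable subset of $C_c^\infty$ dense in $H^4$. For almost every $\lambda$, the following then holds.

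Let $(\theta_0,\theta_0+\pi)$ be the half-circle of $\Gamma$ over $\lambda$. For real $f$ put
$$\ell_\theta(f)=\operatorname{Re}\int_{\theta_0}^\theta\!\int_0^\infty\overline{B(\theta',\kappa)}\,\sqrt\kappa\;\widehat{T_{\theta'}f}(\kappa)\,d\kappa\,d\theta'.$$
By (18) these functionals are continuous on $H^4$, and $\ell_{\theta_0+\pi}=0$. We show that $\ell_\theta=0$ for every intermediate $\theta$.

The line $k\cdot e_{\theta_0}=0$ divides the half-plane $k\cdot e_\theta>0$ into two open sectors. Let $b$ be smooth with compact support in one of them, and put $f=\operatorname{Re}E_b$.

- In the sector $k\cdot e_{\theta_0}>0$, we have $k\cdot e_{\theta'}>0$ for all $\theta'\in[\theta_0,\theta]$. By Lemma 4, $T_{\theta'}f=0$ for these angles. So $\ell_\theta(f)=0$.
- In the other sector, the same holds for all $\theta'\in[\theta,\theta_0+\pi]$. So $\ell_\theta(f)=\ell_{\theta_0+\pi}(f)=0$.

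By Lemma 4, sums of such $f$ are dense in $H^4$. Therefore $\ell_\theta=0$.

Now differentiate in $\theta$, using a countable dense subset of $C_c^\infty(\mathbb R^2)$. For almost every $\theta$, the function $B(\theta,\cdot)$ is orthogonal to $\sqrt\kappa\,\widehat{T_\theta f}$ for all real $f\in C_c^\infty$. Since $U^\theta$ is a diffeomorphism, $T_\theta f$ ranges over all real functions in $C_c^\infty(\mathbb R)$. Their weighted Fourier transforms are dense in $L^2(\mathbb R_+;\mathbb C)$. Hence $B=0$. ∎

This completes part 2 of the theorem. If a tangent vector lies in the kernel of $\omega_m$, then its image under $dA$ vanishes by Lemma 5, and the vector itself vanishes by Lemma 3. This completes part 3.

## 9 Cauchy data

Suppose that $h$ and $h^*$ give the same $(u,u_t)$ at $t=t_0$, and fix $\lambda\in\Lambda$. By (10), the forms $\Sigma$ and $\Sigma^*$ agree on that slice. For any $f\in C_c^\infty(\mathbb R^2)$, the vector-valued 2-form
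$$(W^*-W)\,f(U)\,\Sigma$$
is therefore closed on the slice.

Since $\lambda\ne0$, we may use $y$ and $w^0=X+\lambda Z$ as coordinates there. By Lemma 1, the form is supported where $w^0$ is bounded. So its integral over a plane $y=\text{const}$ does not depend on $y$.

As $y\to\mp\infty$ with $w^0$ bounded, we have $\varepsilon\to0$ and $\theta\to\pm\pi/2$. In the coordinates of Section 6, $w^0=pn+se$ and $\mu=\lambda-\varepsilon s$. By Lemma 1, $W$ converges to $W^{\pm\pi/2}(s,p)$ together with its first derivatives in $w^0$, and the same is true of $W^*$. Thus
$$\int F_{\pi/2}\,f\,\nu=\int F_{-\pi/2}\,f\,\nu,\qquad F_\theta=(W^{*\theta}-W^\theta)\circ(U^\theta)^{-1}.$$
The components of $F_\theta$ lie in $\mathcal O_\theta$. Since $f$ is arbitrary, $F_{\pi/2}=F_{-\pi/2}$, and both vanish by Lemma 4. The two families of discs then sweep out the same graph, so $h^*=h$.

This completes part 1. In particular, the actions are functionals of the Cauchy data.

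## 10 Integrals in involution

The flow
$$h(w,\lambda)\mapsto h(w+\tau\lambda^mc,\lambda)$$
preserves $\mathcal M$ for all $\tau$. By (9) and (11), its generator is $\mathcal R^m(c\cdot\nabla_Xu)$. The cases $m=0,1$ are the four spacetime translations.

This flow replaces $a(\lambda,\theta,p)$ by $a(\lambda,\theta,p+\tau\lambda^mc\cdot n)$, so it multiplies $A$ by $e^{i\tau\lambda^mc\cdot k}$. Moreover
$$\omega_l\big(B,\ i\lambda^m(c\cdot k)A\big)=\operatorname{Re}\int\lambda^{m-l}(c\cdot k)\,\bar BA=dH_{m-l,c}(B).$$
This proves part 4, which is Magri's recursion relation.

In particular, the Hamiltonian of [4] has the trace formula
$$\int\Big(\tfrac12u_t^2u_{xx}-\tfrac12u_xu_z\Big)dx\,dy\,dz=\int\kappa\sin\theta\;I.$$
To see this, note that on the slice the support of $u$ has bounded $z$ and cross-sections of area $O(|y|)$. There $\cos\theta=O(\varepsilon)$, so (13) shows that the density is $O(|y|^{-3})$. Integration by parts, with boundary terms $O(|y|^{-1})$, shows that the left side has differential $\omega(\cdot,u_t)$. So does the right side, and both vanish at $h=0$.

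It remains to prove part 5. By part 2, the completion of each tangent space in the norm $\|dA(\cdot)\|$ is $\mathfrak h$. On $\mathfrak h$, the Poisson operator of $\omega_m$ is multiplication by $i\lambda^m$. These operators are constant, so all their linear combinations satisfy the Jacobi identity.

The Hamiltonian vector of $I_\chi$ is $i\lambda^m\chi A$, and
$$\omega_m(i\lambda^m\chi A,\ i\lambda^m\chi'A)=\operatorname{Im}\int\lambda^m\chi\chi'|A|^2=0.$$
So the actions are in involution.

Suppose that $h(\cdot,\lambda)\not\equiv0$ for almost every $\lambda\in\Lambda$. By (15), $A\ne0$ almost everywhere. The closed span of the Hamiltonian vectors is then
$$\mathcal N=\{B\in\mathfrak h:\ \operatorname{Re}(\bar BA)=0\ \text{almost everywhere}\}.$$
A vector $B$ is $\omega_m$-orthogonal to $\mathcal N$ exactly when $\int\chi\operatorname{Re}(\bar BA)=0$ for all $\chi$, that is, exactly when $B\in\mathcal N$. Thus $\mathcal N$ is Lagrangian.

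The hypothesis on $h$ holds on a dense set. Indeed, choose $f\in\mathcal T$ satisfying it. The sets of $\lambda$ on which $h+\tau f$ vanishes identically and $f$ does not are disjoint for different $\tau$. They are therefore null for all but countably many $\tau$.

Finally, consider any vector in the closed span of the Hamiltonian vectors of the $H_{m,c}$. For almost every $\lambda$, it lies in the real plane spanned by $ik_1A$ and $ik_2A$ in $L^2(d\theta\,d\kappa)$. The corresponding fibre of $\mathcal N$ is infinite-dimensional. Hence this span has infinite codimension in $\mathcal N$, and the theorem is proved. ∎

## 11 Conclusion

On $\mathcal M$, a single transformation puts every Hamiltonian structure of the second heavenly equation into Darboux form, diagonalizes the recursion operator, and linearizes the hierarchy. The actions $I(\lambda,\theta,\kappa)$ depend on three variables and are a complete system of integrals in involution. The Magri chains of the translations see only the momentum $\int k\,I\,d\theta\,d\kappa$ at each $\lambda$.

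The result has two limits. The phase space is specified by twistor data, so we have not solved the Cauchy problem for arbitrary initial values. Also, completeness is a statement about the completed tangent space: we do not claim that $A(\mathcal M)$ is open. The flows of the hierarchy preserve $\mathcal M$, but the flow of a general action need not preserve the compact support of $h$, just as for compactly supported potentials of the Korteweg–de Vries equation.
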